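# Merging Threshold and Force Law of Dipolar Supersolids in a Double-Well Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically how two dipolar supersolids merge in a double well oriented along the polarization axis. For large clouds, the extended Gross-Pitaevskii theory reduces to a convex problem for the envelope of the density pattern. This problem obeys a maximum principle, although the dipolar interaction changes sign. It follows that there is a single merging threshold at every trap aspect ratio. At threshold the chemical potential, measured from that of the bulk liquid, lies between $4/9$ of the barrier height and the full barrier height. The force between the clouds is continuous, and in weak traps the merging distance scales as $N^{1/5}$, independently of the scattering length. We obtain the force in closed form for slender and for flat traps. In slender traps the connecting tendril breaks at $7/12$ of the barrier height, with a kink in the force. In flat traps there is no kink.

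## I. Introduction

Dipolar Bose-Einstein condensates (BECs) stabilized by quantum fluctuations can form supersolids, which have been observed in one and two dimensions [1]. The extended Gross-Pitaevskii equation (eGPE) also predicts honeycomb, ring and labyrinth patterns [2].

Double wells allow such states to be pulled apart and joined. Li, Halperin, Ronen and Bohn [3] minimized the eGPE energy numerically for two supersolids stacked along the polarization axis, at one atom number and two aspect ratios. They found that the clouds merge through a tendril that softens as it is stretched. They reported a discontinuity in the derivative of the force when it breaks, and noted that merging occurs when the barrier is about twice the chemical potential. Later simulations have addressed the dynamics of supersolids and droplets released from double wells [4,5].

Analytical results are scarcer. The Thomas-Fermi problem is solved for unmodulated condensates in harmonic traps [6], and a quartic shell trap has been treated perturbatively [7]. There are also reduced theories of elongated condensates and droplets [8]. We know of no derivation of a merging criterion or a force law for supersolids.

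Here we derive both in the limit of large clouds, minimizing over all density patterns. The first step adapts the large-body limit of micromagnetics [9]. The main new ingredient is a maximum principle for the resulting dipolar problem.

The paper is organized as follows. Section II presents the model and its large-cloud limit. Section III A characterizes the merging process, and Sec. III B locates the transition for all aspect ratios. Sections III C and III D solve the slender and flat limits, and Sec. III E treats the alignment of the layers at finite atom number. Section IV concludes. The longer proofs are in the appendices.

## II. Theory model

### A. Formalism

We consider $N$ atoms of mass $m$, polarized along $z$, in the trap of Ref. [3]:

$$
V=\tfrac12m\omega^2\rho^2+U(z),\qquad U=V_h\Big(\frac{z^2}{z_0^2}-1\Big)^2,\qquad V_h=\tfrac18m\omega_z^2z_0^2 . \tag{1}
$$

Here $\rho^2=x^2+y^2$. We write $\lambda=\omega_z/\omega$ and $a_{\rm ho}=\sqrt{\hbar/m\omega}$. The couplings are $g=4\pi\hbar^2a_s/m$ and $g_{\rm dd}=4\pi\hbar^2a_{\rm dd}/m$, with $g_{\rm dd}>g$. The Lee-Huang-Yang coefficient is $\gamma>0$.

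The dipolar interaction has Fourier transform $g_{\rm dd}(3k_z^2/k^2-1)$. We set $G=3g_{\rm dd}$ and let $T$ denote multiplication by $k_z^2/k^2$, so that $0\le T\le1$ and $\Delta T=\partial_z^2$. For a density $n$ with $\int n=N$, the eGPE energy is $\mu_*N+\mathcal E[n]$, where

$$
\mathcal E[n]=\int\Big[\frac{\hbar^2}{2m}|\nabla\sqrt n|^2+Vn+f(n)\Big]+\frac G2\langle n,Tn\rangle , \tag{2}
$$

$$
f(n)=-\tfrac12(g_{\rm dd}-g)n^2+\tfrac25\gamma n^{5/2}-\mu_*n=|\mu_*|\,n\Big(1-\sqrt{\tfrac n{n_*}}\Big)^2\Big(1+2\sqrt{\tfrac n{n_*}}\Big).
$$

The constants

$$
n_*=\Big[\frac{5(g_{\rm dd}-g)}{6\gamma}\Big]^2,\qquad \mu_*=-\tfrac16(g_{\rm dd}-g)n_*
$$

are the density and chemical potential of the bulk liquid.

The force per atom is the derivative of the energy per atom with respect to $z_0$, at fixed $N$ and $\omega_z$:

$$
F=\tfrac14m\omega_z^2z_0\big(1-\langle t^4\rangle\big),\qquad t=z/z_0 . \tag{3}
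$$

Positive $F$ means tension. We will also use the mixed representation

$$
\langle n,Tn\rangle=\int n^2-\frac12\iint dz\,dz'\!\int\!\frac{d^2k}{(2\pi)^2}\,k\,e^{-k|z-z'|}\,\hat n(\mathbf k,z)\,\hat n^*(\mathbf k,z'), \tag{4}
$$

in which $\mathbf k$ is the transverse wave vector.

### B. Analytical strategy

We enlarge the trap to $V(\mathbf r/L)$ and load it with $L^3N$ atoms, which keeps $\lambda$ and $V_h$ fixed. In the coordinates $\mathbf r/L$, the only change in Eq. (2) is a factor $L^{-2}$ in the kinetic term. Let $n_L$ be any ground state and $\mu_L$ its chemical potential.

Fine modulations transverse to $z$ cost no dipolar energy in Eq. (2). This suggests replacing $f$ by its convex envelope $w$, which is $0$ for $n\le n_*$ and $f$ for $n\ge n_*$:

$$
\mathcal F[n]=\int\big[Vn+w(n)\big]+\frac G2\langle n,Tn\rangle . \tag{5}
$$

This functional is coercive. It is strictly convex, because $k_z^2/k^2>0$ almost everywhere. It therefore has a unique minimizer $\bar n$ with $N$ atoms, which is axially symmetric and even in $z$. With a Lagrange multiplier $\nu$, the minimizer is characterized by

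$$
\theta\equiv\nu-V-GT\bar n,\qquad \theta=w'(\bar n)\ \text{ where }\bar n>0,\qquad \theta\le0\ \text{ where }\bar n=0 . \tag{6}
$$

**Theorem 1.** As $L\to\infty$:

(a) The ground-state energy tends to $\mathcal F[\bar n]$, the density $n_L$ tends weakly to $\bar n$, and $\mu_L\to\mu_*+\nu$.

(b) Where $0<\bar n<n_*$, the distance from $n_L$ to the set $\{0,n_*\}$ tends to zero locally in measure. There the gas is a pattern of liquid and vacuum, with liquid fraction $\bar n/n_*$. Elsewhere $n_L\to\bar n$ locally in measure.

(c) The force converges to Eq. (3) evaluated with $\bar n$. This limit is continuous in $z_0$.

The proof is in Appendix A. Droplet arrays, rings and labyrinths share the same envelope $\bar n$. Transitions between them cannot produce a jump in the force at leading order.

## III. Analytical results

### A. Characterization of the merging process

For a contact interaction, adding atoms raises the Thomas-Fermi density everywhere. With dipoles this is not evident, since added atoms attract some neighbors and repel others. It is nevertheless true.

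**Theorem 2.** In a fixed trap, $\bar n$ and $\theta$ are pointwise nondecreasing in $\nu$. At each height $z$, they are nonincreasing in $\rho$.

The proof is in Appendix B. In particular, $\nu$ increases with $N$.

We call the gas *merged* if every horizontal slab between $z=-z_0$ and $z=z_0$ carries a positive mass of $\bar n$. By Theorem 2, a merged gas stays merged when atoms are added. There is thus a single threshold $\nu_c$, with a corresponding atom number $N_c$.

Theorem 2 also allows us to work on the trap axis. Define

$$
\Theta=\theta+G\bar n,\qquad \phi(\mathbf r)=-\frac G{4\pi}\int\frac{\bar n(\mathbf r')}{|\mathbf r-\mathbf r'|}d\mathbf r',\qquad W(z)=U(z)+m\omega^2z^2 .
$$

By Eq. (6), $\bar n$ and $\theta$ are continuous nondecreasing functions of $\Theta$. We have $\bar n>0$ exactly where $\Theta>0$, and $\theta\ge0$ exactly where $\Theta\ge0$. The potential $\phi$ is bounded and continuous, since $\bar n\in L^1\cap L^2$. Let $\Theta_0(z)$, $\theta_0(z)$ and $\phi_0(z)$ denote the limits as $\rho\to0$.

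**Lemma 1.** The function $\Theta_0+W$ is finite, even and convex, and

$$
\Theta_0\ge\nu-U,\qquad \phi_0''=\nu-U-\theta_0 . \tag{7}
$$

*Proof.* From $\Delta\phi=G\bar n$ and $\partial_z^2\phi=GT\bar n$ we obtain, as distributions,

$$
\partial_z^2\phi=\nu-V-\theta,\qquad \Theta=\nu-V+\Delta_\perp\phi,\qquad \partial_z^2(\Theta+W)=-\Delta_\perp\theta .
$$

Average these equations over $(x,y)$ with a smooth, normalized, radially decreasing weight $\chi_r$ of radius $r$.

Since $\theta$ is nonincreasing in $\rho$, we have $\int\chi_r\Delta_\perp\theta=-\int\nabla_\perp\chi_r\cdot\nabla_\perp\theta\le0$. The average of $\Theta+W$ is therefore convex in $z$. Planar convolutions of radially nonincreasing functions are radially nonincreasing, so $\phi$ is nondecreasing in $\rho$. This gives $\int\chi_r\Delta_\perp\phi\ge0$.

As $r\downarrow0$, the averages of $\theta$ and $\Theta$ increase to $\theta_0$ and $\Theta_0$, while that of $\phi$ converges locally uniformly. Hence $\theta_0$ is locally integrable and Eq. (7) holds. Since $\theta\to\infty$ as $\Theta\to\infty$, $\Theta_0$ is finite almost everywhere. An increasing limit of convex functions with this property is finite and convex everywhere. ∎

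### B. Phase diagram

**Theorem 3.** For every aspect ratio and all $a_s<a_{\rm dd}$, the gas is merged for $\nu>\nu_c$ and is not merged for $\nu<\nu_c$, where

$$
\tfrac49V_h\le\nu_c\le V_h . \tag{8}
$$

Suppose in addition that the trap is weak, in the sense that

$$
\tfrac{49}9V_h+\tfrac{10}3m\omega^2z_0^2<Gn_* . \tag{9}
$$

Then the whole cloud is patterned for $\nu\le V_h$, and $\nu_c/V_h$ depends only on $\lambda$. At fixed $N$, the gas is merged for $z_0<z_c$ and is not merged for $z_0>z_c$, where

$$
z_c=C(\lambda)\,\big(Na_{\rm dd}a_{\rm ho}^4\big)^{1/5}. \tag{10}
$$

The coefficient $C(\lambda)$ is independent of $a_s$ and $\gamma$.

*Proof.* If $\nu\ge V_h$, Eq. (7) gives $\Theta_0>0$ for $0<|z|\le z_0$, so the gas is merged. This proves the upper bound.

Now let the gas be merged, and let $Z\in[z_0,\infty]$ be the height of the top of the cloud. We claim that $\Theta_0\ge0$ on $[0,Z)$. A point with $\Theta_0<0$ lies inside an empty slab, so it cannot be in $[0,z_0]$.

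Suppose there were such a point in $(z_0,Z)$. Translate all atoms above the empty slab slightly downward. This strictly lowers the trap energy and leaves $\int w$ unchanged. By Eq. (4), the interaction between two slices a distance $D$ apart has $D$-derivative

$$
\frac G2\int\!\frac{d^2k}{(2\pi)^2}k^2e^{-kD}\hat n(\mathbf k,z)\hat n^*(\mathbf k,z')=\frac G2\int\nabla_\perp(P*\bar n_z)\cdot\nabla_\perp(P*\bar n_{z'})\,dx\,dy .
$$

Here $\bar n_z$ is the slice at height $z$, and $P$ is the planar Poisson kernel, with transform $e^{-kD/2}$. Both convolutions are radially nonincreasing, so the derivative is nonnegative. The translation thus lowers $\mathcal F$, a contradiction.

It follows that $\theta_0\ge0$ on $[0,Z)$. Since $\phi_0'(0)=0$, Eq. (7) gives

$$
\phi_0'(z)\le\int_0^z(\nu-U)\,dz',\qquad 0\le z<Z .
$$

Boundedness of $\phi_0$ forces $Z<\infty$. There are no atoms above $Z$, so $\phi_0'(Z)\ge0$. With $X=Z^2/z_0^2$, we obtain the area rule

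$$
\nu\ge\frac1Z\int_0^ZU\,dz=V_h\Big(1-\frac{2X}3+\frac{X^2}5\Big). \tag{11}
$$

The right side has minimum $4V_h/9$, at $X=5/3$. This proves Eq. (8).

For the second part take $\nu=V_h$. Equation (11) then gives $X\le10/3$. The even convex function $\Theta_0+W$ is nondecreasing in $|z|$, and $\Theta_0(Z)\le0$. Therefore

$$
G\bar n\le W(Z)\le\tfrac{49}9V_h+\tfrac{10}3m\omega^2z_0^2 .
$$

By Theorem 2 the same bound holds for all $\nu\le V_h$. Under Eq. (9) we thus have $\bar n<n_*$, and $\bar n$ is the unique solution of Eq. (6) with $w=0$.

Measure lengths in units of $z_0$, energies in units of $m\omega^2z_0^2$, and densities in units of $m\omega^2z_0^2/G$. The only remaining parameters are $\lambda$ and $\nu/V_h$. Hence $N_c$ is a function of $\lambda$ times $m\omega^2z_0^5/G=z_0^5/(12\pi a_{\rm dd}a_{\rm ho}^4)$, which is Eq. (10). ∎

At merging, the barrier therefore lies between $1$ and $9/4$ times $\mu-\mu_*$. This is a proven counterpart of the factor of about two observed in Ref. [3].

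### C. Decreasing the axial trap frequency

We now solve Eq. (5) in two limits, both taken after $L\to\infty$. First let $\lambda\to0$ at fixed $\omega$, $z_0$ and $N\Lambda/\lambda^2$, where $\Lambda=\ln(1/\lambda)$. Appendix C shows that the energy, the force and the line density $A(z)=\int\bar n\,dx\,dy$ are given to leading order by minimizing

$$
\int\Big[UA+\frac K2A'^2\Big]dz,\qquad K=\frac{G\Lambda}{2\pi},\qquad A\ge0,\quad \int A\,dz=N . \tag{12}
$$

By strict convexity, a nonnegative $C^1$ profile is the minimizer if $KA''=U-\nu$ on its support and $U\ge\nu$ outside. Write $A=V_hz_0^2\,Q(t)/30K$. On the support the equation becomes

$$
Q''=30\big(t^4-2t^2+1-\nu/V_h\big).
$$

Thus $Q$ is a monic sextic with no $t^5$ or $t^3$ term, with $t^4$ coefficient $-5$, and with double zeros at the edges of the support. There are two families of solutions.

*Merged.* For $X\ge5/2$ and $t^2\le X$,

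$$
Q=(X-t^2)^2(t^2+2X-5),\qquad \frac\nu{V_h}=1-\frac{2X}3+\frac{X^2}5 . \tag{13}
$$

This saturates the area rule (11).

*Separated.* For $0<Y\le5/8$, set $c^2=1-3Y/5$. The upper cloud occupies $(t-c)^2\le Y$, with

$$
Q=\big[Y-(t-c)^2\big]^2\big(t^2+4ct+5c^2-Y\big), \tag{14}
$$

and the lower cloud is its mirror image.

At each edge $Q''\ge0$, so $U\ge\nu$ there. Moreover $U$ increases on moving from an edge into the empty region, up to the barrier top or to infinity. Equations (13) and (14) are therefore the minimizers.

The normalization is $z_0^5=240KN/(m\omega_z^2I)$, with $I=\int Q\,dt$ taken over both clouds. The required moments follow from

$$
\int_{-b}^b(b^2-u^2)^2u^j\,du=\frac{16\,b^{j+5}}{(j+1)(j+3)(j+5)}\qquad(j\text{ even}).
$$

They give the complete force curve in parametric form:

$$
\text{merged:}\quad I=\tfrac{16}{21}X^{5/2}(3X-7),\qquad \frac{4F}{m\omega_z^2z_0}=1-\frac{X^2(27X-55)}{165(3X-7)}, \tag{15}
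$$

$$
\text{separated:}\quad I=\tfrac{64}{105}Y^{5/2}(35-24Y),\qquad \frac{4F}{m\omega_z^2z_0}=\frac{16Y^2(275-216Y)}{825(35-24Y)} . \tag{16}
$$

On each branch $I$ increases with the parameter. The branches join at $X=5/2$, $Y=5/8$, so together they cover each $z_0$ once. At the junction $A(0)$ vanishes and the tendril breaks:

$$
\nu_c=\tfrac7{12}V_h,\qquad z_c^5=3780\Big(\frac25\Big)^{5/2}\frac{\Lambda}{\lambda^2}Na_{\rm dd}a_{\rm ho}^4,\qquad F(z_c)=\tfrac7{528}m\omega_z^2z_c . \tag{17}
$$

Since $\nu_c<V_h$, dipolar cohesion holds the tendril across a region that the trap alone would leave empty.

At the junction, $d\ln z_0/dX=-7/5$ and $d\ln z_0/dY=-14/25$. Differentiating Eqs. (15) and (16) then gives

$$
F'(z_c^-)=-\tfrac{617}{1232}\,m\omega_z^2,\qquad F'(z_c^+)=-\tfrac{67}{1232}\,m\omega_z^2 . \tag{18}
$$

The slope of the force jumps by $\tfrac{25}{56}m\omega_z^2$. Equation (15) is negative at small $z_0$, whereas $F$ is positive and decreasing at $z_c^-$. The force therefore passes through a maximum while the gas is still merged, and the tendril softens before it breaks. This establishes, in the slender limit, both the plastic response and the kink reported in Ref. [3].

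### D. Increasing the axial trap frequency

Next let $\lambda\to\infty$ at fixed $\omega_z$, $z_0$ and $N\omega^2$. Then $T$ may be replaced by $1$ (Appendix C), and Eq. (6) becomes

$$
G\bar n+w'(\bar n)=(\nu-V)_+ .
$$

The phase diagram has three boundaries:

- The clouds merge at $\nu=V_h$.
- Unmodulated liquid cores appear in the wells at $\nu=Gn_*$.
- These cores join at $\nu=V_h+Gn_*$.

For $\nu\le Gn_*$, the line density is $A=\pi(\nu-U)_+^2/(Gm\omega^2)$. Set $s=\sqrt{\nu/V_h}$ and

$$
M_j(s)=\int_0^\infty t^j\big[s^2-(t^2-1)^2\big]_+^2\,dt .
$$

For even $j$ this is the integral of a polynomial between $\sqrt{(1-s)_+}$ and $\sqrt{1+s}$. The force curve is

$$
z_0=z_c\Big[\frac{M_0(1)}{M_0(s)}\Big]^{1/5},\qquad F=\tfrac14m\omega_z^2z_0\Big[1-\frac{M_4(s)}{M_0(s)}\Big]. \tag{19}
$$

At $s=1$ we have $M_0=128\sqrt2/315$, $M_4/M_0=140/143$, $M_0'/M_0=21/4$ and $M_4'/M_4=143/28$. Hence

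$$
z_c^5=\frac{945}{\sqrt2\,\lambda^4}Na_{\rm dd}a_{\rm ho}^4,\qquad F(z_c)=\tfrac3{572}m\omega_z^2z_c,\qquad F'(z_c)=-\tfrac{337}{12012}m\omega_z^2 . \tag{20}
$$

The only nonanalytic part of $M_j$ near $s=1$ comes from the lower limit of integration and has order $(1-s)_+^{(5+j)/2}$. Thus $F$ is twice continuously differentiable, with a singular term proportional to $(z_0-z_c)_+^{5/2}$. The merged gas again softens, but the kink is absent.

We can compare with Ref. [3], where $N=2\times10^5$ and $Na_{\rm dd}/a_{\rm ho}\approx1960$:

| $\lambda$ | $z_c/a_{\rm ho}$ from Eq. (20) | $z_c/a_{\rm ho}$ reported in Ref. [3] |
|---|---|---|
| 2 | 9.6 | between 10 and 11 |
| 3 | 6.9 | between 8 and 8.2 |

For $\lambda=2$, the reported values $\mu\approx31\hbar\omega$ and $z_c\approx11a_{\rm ho}$, with $\mu_*\approx-7.5\hbar\omega$, give $\nu_c/V_h\approx0.64$. This lies inside the window (8). Those clouds contain few droplets and are not very flat, so the comparison is only indicative.

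### E. Alignment of the two layers

The last result needs no limit. Reference [3] found a very small energy change on twisting distant layers, and concluded that they need not align. For equal populations they do align, at every separation.

**Theorem 4.** Every ground state of Eq. (2) with $N/2$ atoms on each side of $z=0$ satisfies $n(x,y,z)=n(x,y,-z)$.

The argument applies reflection positivity [10] in the way Lopes and Mariş used it for nonlocal variational problems [11].

*Proof.* Let $n_\pm$ be the even extensions of the upper and lower halves of $n$. Each contains $N$ atoms. Put $a_\pm(\mathbf k)=\int_{\pm z>0}e^{-k|z|}\hat n(\mathbf k,z)\,dz$. Equation (4) gives

$$
\mathcal E[n]-\tfrac12\big(\mathcal E[n_+]+\mathcal E[n_-]\big)=\frac G4\int\!\frac{d^2k}{(2\pi)^2}\,k\,|a_+-a_-|^2\ge0 .
$$

Hence $n_+$ is also a ground state. For any ground state, $\psi=\sqrt n$ and $h=\partial_z\phi$ (with $\phi$ built from $n$) solve

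$$
\frac{\hbar^2}{2m}\Delta\psi=\big[V+\partial_zh+(g-g_{\rm dd})\psi^2+\gamma\psi^3-\mu\big]\psi,\qquad \Delta h=G\,\partial_z\psi^2 .
$$

The solutions are smooth by elliptic regularity. Smooth solutions of an elliptic system with analytic nonlinearities are real analytic [12]. Since $n$ and $n_+$ agree for $z>0$, they agree everywhere. ∎

## IV. Conclusions and outlooks

For large clouds, two dipolar supersolids merge at a single threshold, with a continuous force. The threshold obeys Eq. (8) at every aspect ratio and follows the scaling law (10) in weak traps. Softening occurs in both solvable limits, while the kink occurs only in the slender one.

The large-cloud theory does not select among droplet, ring and labyrinth patterns, or determine their superfluid fraction. It also does not exclude small force jumps at finite $N$. Equations (17) and (20) locate the transitions of the limiting profiles; we have neither computed $C(\lambda)$ at intermediate $\lambda$ nor proved that it approaches these values. A natural next question is whether $4/9$ in Eq. (8) can be replaced by the slender value $7/12$.

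## Appendix A: Proof of Theorem 1

*Energy.* Let $\mathcal E_L$ be Eq. (2) with its kinetic term multiplied by $L^{-2}$. Since $f\ge w$, we have $\mathcal E_L\ge\mathcal F$.

For the reverse bound, approximate $\bar n$ in $L^{5/2}$ and in $L^1$ with weight $1+V$ by a step function on finitely many cubes, with the same $N$. In each cube where the value $n$ is below $n_*$, replace it by $j$ equally spaced slabs normal to $x$, with density $n_*$ and volume fraction $n/n_*$. Then $\int f$ equals the previous $\int w$.

The change in density is a finite sum of products $u_j(x)v(y,z)$. The $u_j$ are uniformly bounded, have fixed bounded support, and tend weakly to zero. The Fourier weight of the change therefore moves to $|k_x|\to\infty$ at bounded $k_z$, where $k_z^2/k^2\to0$. So the dipolar and trap energies converge to those of the step function.

Fix a large $j$, smooth $\sqrt n$, renormalize, and let $L\to\infty$. This gives $\min\mathcal E_L\to\mathcal F[\bar n]$.

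*Density.* Put $\delta=n_L-\bar n$, and let $E_{\rm kin}$ be the kinetic term of $\mathcal E_L[n_L]$. Equation (6) gives the identity

$$
\mathcal E_L[n_L]-\mathcal F[\bar n]=E_{\rm kin}+\frac G2\langle\delta,T\delta\rangle+\int R,\qquad R=f(n_L)-w(\bar n)-\theta\delta\ge0 .
$$

All three terms must tend to zero. As $n_L$ is bounded in $L^2$, the second term gives weak convergence. As a function of $n_L$, $R$ vanishes only at $\bar n$ if $\theta\ne0$, and only at $0$ and $n_*$ if $\theta=0$. Together with weak convergence, this proves (b).

*Chemical potential.* Multiplying the eGPE by $\sqrt{n_L}$ and integrating gives

$$
N(\mu_L-\mu_*-\nu)=E_{\rm kin}+G\langle n_L,T\delta\rangle+\int\big[f'(n_L)-\theta\big]n_L .
$$

The first two terms vanish in the limit. The last integrand vanishes at the zeros of $R$. It is bounded by a constant times $R+n_L+\bar n^{5/2}$. To see this, note that $R=f(n_L)+|\theta|n_L$ where $\theta\le0$, and use $\theta\le{\rm const}\cdot\bar n^{3/2}$ with Young's inequality elsewhere. The bound is uniformly integrable and tight, so the integral tends to zero by Vitali's theorem. This completes (a).

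*Force.* The energy per atom minus $m\omega_z^2z_0^2/8$ is a minimum of affine functions of $z_0^{-2}$. It is therefore concave in $z_0^{-2}$, and any minimizer supplies the supergradient $m\omega_z^2\langle z^4\rangle/8$.

For $\mathcal F$, uniqueness makes $\bar n$ weakly continuous in $z_0$. The quartic trap term and the remainder of $\mathcal F$ are both lower semicontinuous, and their sum is continuous. Hence $\langle z^4\rangle$ is continuous, and the limiting energy is $C^1$. Supergradients of convergent concave functions converge wherever the limit is differentiable. This proves (c). ∎

## Appendix B: Proof of Theorem 2

The proof uses Kato's inequality [13], and then reflection in planes as in Ref. [14]. The smoothing of coefficients is borrowed from uniqueness proofs for the Stefan problem.

**Lemma 2.** Let $\alpha\ge0$ be bounded and measurable. Assume one of the following:

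(i) $H=\mathbb R^3$ and $q\ge0$ is constant.

(ii) $H=\{x>x_0\}$, $q$ is a positive multiple of $x-x_0$, and $\alpha$ is even about $x=x_0$.

If $(1+|q|)\sqrt\alpha\in L^2$, $\alpha d\in L^2$ and $d=q-T(\alpha d)$, then $d\ge0$ in $H$.

*Proof.* The function $y=\sqrt\alpha\,d$ lies in $L^2$ and solves $(1+\sqrt\alpha\,T\sqrt\alpha)y=\sqrt\alpha\,q$. The operator on the left is at least $1$, so the solution is unique. In case (ii), $d$ is therefore odd about the plane.

Approximate $\sqrt\alpha$ in $L^2$ with weight $1+q^2$ by uniformly bounded, smooth, nonnegative functions of compact support and the same symmetry. The inverse operators converge strongly, so the corresponding $d-q$ converge in $L^2$. We may thus assume that $\alpha$ is smooth and compactly supported.

Applying $\Delta$ gives the uniformly elliptic equation

$$
\Delta d+\partial_z^2(\alpha d)=0,
$$

so $d$ is smooth. Let $v=\max(-d,0)$ in $H$, extended oddly in case (ii). Then $v\in L^2$, since $v\le|T(\alpha d)|$ in $H$. Kato's inequality states here that $\Delta v+\partial_z^2(\alpha v)\ge0$ in $H$. Equivalently,

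$$
S=v+T(\alpha v)
$$

is subharmonic in $H$.

The function $S$ lies in $L^2$. It is continuous, because $\alpha v$ is Lipschitz with compact support. In case (ii) it is odd and vanishes on $\partial H$. Its positive part in $H$, extended by zero, is thus subharmonic and square integrable on $\mathbb R^3$. By the mean value inequality this positive part vanishes, so $S\le0$ in $H$.

Multiply by $\alpha v$ and integrate over $\mathbb R^3$, noting that the product is even in case (ii). We find

$$
\int\alpha v^2+\langle\alpha v,T\alpha v\rangle\le0 .
$$

Hence $\alpha v=0$. Then $v=S\le0$ in $H$, and so $v=0$. ∎

To prove Theorem 2, add $\frac\eta2\int n^2$ to $\mathcal F-\nu\int n$, with $\eta>0$. The minimizer satisfies $n=p(\theta)$ with $\theta=\nu-V-GTn$. Here $p$ is nondecreasing, has Lipschitz constant $1/\eta$, and vanishes for $\theta\le0$.

Take two such minimizers, for $(\nu_1,V_1)$ and $(\nu_2,V_2)$, and put $d=\theta_1-\theta_2$. Write $G(n_1-n_2)=\alpha d$, with $0\le\alpha\le G/\eta$ and $\alpha=0$ where $n_1=n_2$. Then

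$$
d=q-T(\alpha d),\qquad q=(\nu_1-V_1)-(\nu_2-V_2).
$$

The coefficient $\alpha$ is supported where some $\theta_i>0$. There $V_i\le\nu_i+G|Tn_i|$, so $1+V_i$ is square integrable on that set. This gives the integrability required by Lemma 2 in both of the following cases.

First take $V_1=V_2$ and $\nu_1>\nu_2$. Case (i) gives $\theta_1\ge\theta_2$, and hence $n_1\ge n_2$.

Next take $\nu_1=\nu_2$ and $V_2=V$, and let $V_1$ be the reflection of $V$ in the plane $x=x_0>0$. Then $q=2m\omega^2x_0(x-x_0)$, and case (ii) gives

$$
\theta(2x_0-x,y,z)\ge\theta(x,y,z)\qquad(x>x_0).
$$

With axial symmetry, this shows that $\theta$ and $n$ are nonincreasing in $\rho$.

As $\eta\to0$, the minimizers form a minimizing sequence for $\mathcal F-\nu\int n$. They converge weakly in $L^2$ to $\bar n$, and the inequalities pass to the limit. ∎

## Appendix C: The slender and flat limits

*Slender limit.* Set $z_0=1$. Both terms of Eq. (12) are of order $\lambda^2N$.

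For the upper bound, let $A$ be the minimizer of Eq. (12) and take $n=A(z)\chi_r(\rho)$ with $r=\lambda\Lambda^{-1/4}$. This density is $O(\Lambda^{-1/2})$, so $w=0$ for small $\lambda$. The radial trap energy is $O(Nr^2)=o(\lambda^2N)$. Furthermore,

$$
\int\!\frac{d^2k}{(2\pi)^2}\frac{|\hat\chi_r(k)|^2}{k^2+k_z^2}\le\frac1{2\pi}\Big[\ln\frac1r+\ln_+\frac1{|k_z|}+O(1)\Big].
$$

The dipolar energy is therefore at most $(1+o(1))\frac K2\int A'^2$.

For the lower bound, the estimate just obtained shows that $\bar n$ has $\langle\rho^2\rangle=O(\lambda^2)$ and $\langle z^4\rangle=O(1)$. Along a subsequence, $A/N$ converges weakly to a probability measure $\sigma$.

The Fourier transform of $\bar n/N$ at $(\mathbf k,k_z)$ differs from its value at $(0,k_z)$ by at most $k\langle\rho\rangle$. It therefore tends to $\hat\sigma(k_z)$ uniformly on the region $1<k<1/(\lambda\Lambda)$, $|k_z|<M$. Keeping only this region,

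$$
\liminf\frac{\langle\bar n,T\bar n\rangle}{\Lambda N^2}\ge\frac1{2\pi}\int_{-M}^M\frac{dk_z}{2\pi}\,k_z^2\,|\hat\sigma(k_z)|^2 .
$$

Let $M\to\infty$. Drop the nonnegative radial and $w$ terms, and use lower semicontinuity of the axial trap energy. The result matches the upper bound, so $\sigma$ is the unique normalized minimizer of Eq. (12).

*Flat limit.* In the radial coordinate $\rho/\lambda$, the trap and the rescaled atom number do not depend on $\lambda$. The symbol of $T$ becomes $k_z^2/(k_z^2+k^2/\lambda^2)$, which increases to $1$.

The inequality $T\le1$ gives the upper bound on the energy. For the lower bound, bound the symbol below by its value at a fixed $\lambda_0$, use weak lower semicontinuity, and then let $\lambda_0\to\infty$ by monotone convergence. The minimizers thus converge weakly to the unique minimizer with $T=1$.

In both cases the limiting energy is $C^1$ in $z_0$. The concavity argument of Appendix A then gives convergence of the force, in units of $m\omega_z^2z_0$. ∎
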